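\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\Bsev}{\mathbb{B}_7}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\sem}{\mathrm{ss}}

\title[$G_2$-instantons on the $\Bsev$ family]{$G_2$-instantons on the $\Bsev$ family:\\ arbitrary gauge groups and broken symmetry}
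\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $G_2$-instantons on the asymptotically locally conical $\Bsev$ metrics on $S^3\times\R^4$. For every compact connected gauge group, we classify all $\SU(2)^2$-invariant instantons on the equivariantly trivial bundle by linear algebra, assuming neither a circle symmetry nor any condition at infinity. On the other equivariant bundles, we use Slodowy slices to classify those of subexponential energy growth whose mass avoids finitely many hyperplanes. For gauge group $\SU(2)$ we then drop the symmetry. Near a generic member of the two-parameter family of Stein and Turner, of mass $\kappa$, all instantons with the same asymptotics are invariant if $\kappa<2$. If $\kappa>2$, there is a family of framed instantons of dimension $\lfloor\kappa\rfloor(\lfloor\kappa\rfloor+1)$ whose general member is not invariant.
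\end{abstract}
\maketitle

\section{Introduction}

The programme of \cite{DT98,DS11} calls for an understanding of moduli spaces of \textit{$G_2$-instantons}. These are the connections $A$, on a principal bundle with compact structure group $G$ over a $G_2$-manifold $(M,\varphi)$, whose curvature satisfies
\begin{equation}\label{eq:inst}
F_A\wedge *\varphi=0.
\end{equation}
Few such moduli spaces are known, and most descriptions concern the part fixed by a large symmetry group, for a gauge group of rank one.

We take $M=S^3\times\R^4$, with any \textit{asymptotically locally conical} (ALC) member of the $\Bsev$-family of $G_2$-metrics \cite{BGGG01,Bog13,FHN21}. The group $\SU(2)^2$ acts with co-homogeneity one. It commutes with a circle action whose generator $K$ has bounded length, and we scale the metric so that $|K|\to1$ at infinity. The multiples $\kappa K^\flat$ of the dual one-form are abelian solutions of \eqref{eq:inst}.

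Lotay and Oliveira \cite{LO18} found the first non-abelian solutions, for the explicit metric of \cite{BGGG01}. Stein and Turner \cite{ST24b} then treated every ALC member of the family. They classified the $\SU(2)^2\times\U(1)$-invariant instantons with gauge group $\SU(2)$ and bounded curvature on the equivariantly trivial bundle $P_1$. The irreducible ones form a two-parameter family, asymptotic to abelian solutions with $\kappa\ge1$, whose initial conditions fill the region under a non-explicit graph. They also suggest that this family has many non-invariant perturbations. Alonso \cite{Alo24,Alo26} has extended the classification to coclosed $G_2$-structures, and Chi and Sol\'e-Farr\'e \cite{CSF26} prove $\mathrm{Spin}(7)$ analogues, in both cases for gauge groups of rank one. For the asymptotically conical limit of the $\Bsev$-family, see \cite{Cla14,LO18,Dri20,ST24a}.

The analysis in \cite{ST24b} rests on comparison arguments for a planar ODE system, so it depends on both the gauge group and the symmetry. Our purpose is to remove these restrictions.

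\subsection*{Main results and plan of the paper}
Let $G$ be compact and connected, and let $E_1,E_2,E_3$ be a basis of $\su(2)$ with $[E_1,E_2]=E_3$ and cyclically. The $\SU(2)^2$-equivariant $G$-bundles $P_\rho$ over $M$ are indexed by homomorphisms $\rho:\SU(2)\to G$. Put $\rho_i=d\rho(E_i)$, and consider the \textit{Slodowy slice}
\[
\mathcal S_\rho=\rho_1+i\rho_2+\ker\ad(\rho_1-i\rho_2)\subset\g_\C .
\]
For the trivial homomorphism, $\mathcal S_1=\g_\C$. For $\eta\in i\g$, let $\g_{\ge c}(\eta)\subset\g_\C$ be the sum of the eigenspaces of $\ad\eta$ with eigenvalue at least $c$. We write $\phi=\phi_\sem+\phi_\nil$ for the Jordan decomposition.

Exchanging the two factors of $\SU(2)^2$ defines an involution $\sigma$ of $M$ and of $P_\rho$. We call an invariant connection \textit{even} if $\sigma$ preserves it. We always put invariant connections in radial gauge, after which the remaining invariant gauge transformations are the constants centralising $\rho$. The \textit{mass} of $A$ is $\tau=\lim_{t\to\infty}iA(K)\in i\g$, where $t$ is the distance to the singular orbit.

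\begin{thmx}\label{thm:A}
Let $M$ be any ALC member of the $\Bsev$-family. Every $\SU(2)^2$-invariant $G_2$-instanton on $P_1$ is even. For every $\rho$, the even invariant instantons on $P_\rho$ are in bijection with the pairs
\begin{equation}\label{eq:data}
(\eta,\phi)\in i\g\times\mathcal S_\rho\quad\text{such that}\quad \phi\in\g_{\ge0}(\eta),\quad \phi_\nil\in\g_{\ge1}(\eta).
\end{equation}
The bijection commutes with the centraliser of $\rho$, and the mass is conjugate to $\eta$. The curvature is bounded if and only if $\phi\in\g_{\ge1}(\eta)$. On this subset the bijection is a homeomorphism for the $C^\infty_{\mathrm{loc}}$ topology.
\end{thmx}

Thus on $P_1$ the classification is complete, with no circle symmetry and no condition at infinity. For $G=\SU(2)$, the solutions on $P_1$ with bounded curvature are, up to conjugation, the instantons $A^{\kappa,z}$ with
\[
\eta=\kappa\, iE_3,\qquad \phi=z(E_1+iE_2),\qquad \kappa\ge0,\ z\in\C,\qquad z=0\text{ if }\kappa<1 .
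\]
These are the instantons of \cite{ST24b}, where $\kappa=G_\infty$ and $z=2f_1^+$. So the region of initial conditions found there becomes the explicit region $\kappa\geq1$, with $z$ unrestricted.

On the other bundles, evenness is automatic for almost every mass.

\begin{thmx}\label{thm:B}
Let $A$ be an $\SU(2)^2$-invariant $G_2$-instanton on any $P_\rho$. Either the energy of $A$ on $\{t\le R\}$ grows at least exponentially in $R$, or $|F_A|=O(t^{-2})$ and the mass $\tau$ exists. In the second case, if $1$ is not an eigenvalue of $\ad\tau$, then $A$ is even, and so is given by Theorem \ref{thm:A}.
\end{thmx}

The condition on $\tau$ holds whenever the holonomy around the circle at infinity is a regular element of $G$. Every excluded mass, and every $\rho\neq1$, occurs for some instanton with bounded curvature which is not even; see Remark \ref{rem:sharp}. We do not classify the non-even instantons with these exceptional masses.

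We recall the metrics in \S\ref{sec:G2}, and prove both theorems in \S\ref{sec:inv}. A change of variables turns the even equations into Nahm's equations with one variable coefficient. We split these into a complex and a real equation, and solve the real one by Donaldson's variational method \cite{Don84}. The Slodowy slice arises from the pole as in \cite{Kro90,Bie97}, and the estimates at infinity adapt Simpson's estimates for Higgs bundles \cite{Sim90}. For Theorem \ref{thm:B}, we bound the Chern--Simons functional by the curvature. We then show that one of the odd coefficients behaves like the Higgs field of a monopole, in that its norm is subharmonic.

\subsection*{Instantons without symmetry}
In \S\ref{sec:noninv} we take $G=\SU(2)$ and ask whether the $\SU(2)^2$-symmetry is needed. Let $\mathcal M_\kappa$ be the space of all $G_2$-instantons $A$ with $A-A^{\kappa,0}$ in the Sobolev space $H^5$, modulo gauge transformations tending to the identity at infinity. For $\kappa>1$ it contains the instantons $A^{\kappa,z}$, $z\in\C$.

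\begin{thmx}\label{thm:C}
Let $M$ be any ALC member of the $\Bsev$-family. For all $\kappa>0$ outside a countable set, the following holds at $A=A^{\kappa,0}$ and, if $\kappa>1$, at $A=A^{\kappa,z}$ for all but countably many values of $|z|$.
\begin{enumerate}
\item[(i)] If $\kappa<2$, every point of $\mathcal M_\kappa$ near $A$ is one of the invariant instantons $A^{\kappa,z'}$.
\item[(ii)] If $\kappa>2$ and $m=\lfloor\kappa\rfloor$, then $A$ lies in a smooth family of dimension $m(m+1)$ in $\mathcal M_\kappa$. The members which are gauge equivalent to $\SU(2)^2$-invariant instantons form a subfamily of dimension two.
\end{enumerate}
Consequently, every $A^{\kappa,z}$ with $\kappa\ge2$ is a $C^\infty_{\mathrm{loc}}$ limit of non-invariant instantons with bounded curvature.
\end{thmx}

This confirms the suggestion of \cite{ST24b} above the threshold $\kappa=2$. Below it, their classification holds locally, at generic points, with no symmetry assumption. The half-integers are among the excluded values of $\kappa$, and we do not know whether any further exceptions are necessary.

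The main step is to compute the kernel of a twisted Dirac operator. Its elements are analogues of the zero modes on Taub-NUT found in \cite{Pop78,JS14}. To show that there are no others, we decompose into representations, as in \cite{Dri20}, and let $\kappa\to\infty$. As in Witten's deformation \cite{Wit82}, the kernel concentrates along the zero set $S^3$ of $K$. There it is governed by a linear version of the Fueter equation of \cite{DS11,Wal17}.

\section{$G_2$ structures}\label{sec:G2}

\subsection{The $\Bsev$ family}
Write $M=(\SU(2)^2\times\R^4)/\Delta\SU(2)$. This is a vector bundle over $S^3$, and the complement of the zero section is $\R_{>0}\times\SU(2)^2$. Let $e_i^\pm$ be the one-forms dual to the left-invariant fields $E_i^\pm=(E_i,\pm E_i)$. For $(ijk)$ cyclic,
\[
de_i^+=-e_j^+\wedge e_k^+-e_j^-\wedge e_k^-,\qquad de_i^-=-e_j^+\wedge e_k^--e_j^-\wedge e_k^+ .
\]
A member of the family has an orthonormal coframe $dt$, $x_i=B_ie_i^-$, $y_i=A_ie_i^+$, for positive functions $A_1=A_2$, $A_3$, $B_1=B_2$, $B_3$ of $t$. With $\omega=\sum x_i\wedge y_i$ and $\Omega=\bigwedge_j(x_j+iy_j)$, we have
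\[
\varphi=dt\wedge\omega+\mathrm{Re}\,\Omega,\qquad *\varphi=\tfrac12\omega^2-dt\wedge\mathrm{Im}\,\Omega .
\]
We use only the following facts, for which see \cite[\S2, Appendix A]{LO18}, \cite[\S6]{FHN21} and \cite[\S2]{ST24b}. The structure is torsion-free, which means that
\begin{equation}\label{eq:metric}
\begin{aligned}
\dot A_1&=\frac12\Big(\frac{B_1^2+B_3^2-A_1^2}{B_1B_3}-\frac{A_3}{A_1}\Big),&
\dot A_3&=\frac12\Big(\frac{A_3^2}{A_1^2}-\frac{A_3^2}{B_1^2}\Big),\\
\dot B_1&=\frac12\Big(\frac{A_1^2+B_3^2-B_1^2}{A_1B_3}+\frac{A_3}{B_1}\Big),&
\dot B_3&=\frac{A_1^2+B_1^2-B_3^2}{A_1B_1}.
\end{aligned}
\end{equation}
At $t=0$, the $A_i$ are smooth and odd with $\dot A_i(0)=\frac12$, and the $B_i$ are smooth and even with $B_1(0)=B_3(0)>0$. As $t\to\infty$, with our choice of scale,
\begin{equation}\label{eq:ALC}
A_1,B_1=t/\sqrt3+O(1),\qquad B_3=2t/3+O(1),\qquad A_3\to1 .
\end{equation}

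It follows that $A_1^{-2}-B_1^{-2}=O(t^{-3})$ and $A_3=1+O(t^{-2})$, and that the volume density $\nu=A_1^2A_3B_1^2B_3$ is comparable to $t^5$ for large $t$. The manifold has bounded geometry, and every ball of radius $r\ge1$ has volume comparable to $r^6$. The Killing field $K=E_3^+$ has period $4\pi$, and satisfies $K^\flat=A_3^2e_3^+$ and $|\nabla K|=O(t^{-2})$. The involution $\sigma$ fixes the $y_i$ and changes the sign of the $x_i$. So it is an orientation-reversing isometry which preserves $*\varphi$.

\subsection{A change of variable}
Set $s=\int_0^tA_3$. A dot will denote $d/dt$, and a prime $d/ds$. Define $\lambda$ by
\[
\frac{\dot\lambda}{\lambda}=\frac1{A_3}-\frac{A_1}{B_1B_3},\qquad \lambda=\tfrac14t^2+O(t^4),
\]
and put
\[
w=A_1B_1A_3,\qquad \gamma=\frac{\lambda^2}{A_1^2A_3^2},\qquad \delta=\frac{A_1^2}{\lambda^2w^4B_3^2}.
\]
From \eqref{eq:metric} we obtain
\begin{equation}\label{eq:logder}
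\frac{d}{dt}\log w=\frac{B_3}{A_1B_1},\qquad \frac{d}{dt}\log(wB_3)=\frac{A_1}{B_1B_3}+\frac{B_1}{A_1B_3}.
\end{equation}
The functions $\lambda$, $A_3^2$ and $\gamma$ are even in $t$, hence smooth in $s\in[0,\infty)$. The first two are $s+O(s^2)$, and $\gamma(0)=1$. By \eqref{eq:ALC}, for large $t$ we have $s=t+O(1)$ and $\dot\lambda/\lambda=1-\frac3{2t}+O(t^{-2})$. Therefore
\begin{equation}\label{eq:gamma}
\lambda\asymp t^{-3/2}e^{t}\quad(t\ge1),\qquad \gamma\asymp(1+s)^{-5}e^{2s}\quad(s\ge0),
\end{equation}
where $\asymp$ means that the ratio is bounded above and below.

\section{Invariant $G_2$-instantons}\label{sec:inv}

\subsection{$G_2$-instanton equations}
Fix an embedding $G\subset\U(N)$ and the inner product $\langle Z_1,Z_2\rangle=\mathrm{Re}\tr(Z_1^*Z_2)$. Put
\[
\chi=i\rho_3,\qquad \phi_\rho=\rho_1+i\rho_2 .
\]
Then $[\chi,\phi_\rho]=\phi_\rho$, $[\phi_\rho,\phi_\rho^*]=2\chi$ and $\mathcal S_\rho=\phi_\rho+\ker\ad\phi_\rho^*$. The space $\ker\ad\phi_\rho^*$ is spanned by lowest weight vectors, so it lies in $\g_{\le0}(\chi)$.

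The bundle $P_\rho=(\SU(2)^2\times\R^4\times G)/\Delta\SU(2)$ is equivariantly trivial over $\R_{>0}\times\SU(2)^2$. It carries the smooth connection $\sum\rho_ie_i^+$, pulled back from the canonical connection over $S^3$. Parallel transport along the rays of $\R^4$ puts any invariant connection in the radial gauge
\[
A=\sum_i\big(p_i(t)\,e_i^++q_i(t)\,e_i^-\big),\qquad p_i,q_i\in\g .
\]
It is even if and only if all $q_i$ vanish. In the orthonormal coframe, its curvature has components
\begin{equation}\label{eq:curv}
\begin{gathered}
F_{ty_i}=\frac{\dot p_i}{A_i},\quad F_{tx_i}=\frac{\dot q_i}{B_i},\quad
F_{y_jy_k}=\frac{[p_j,p_k]-p_i}{A_jA_k},\quad F_{x_jx_k}=\frac{[q_j,q_k]-p_i}{B_jB_k},\\
F_{y_jx_k}=\frac{[p_j,q_k]-q_i}{A_jB_k},\quad F_{x_jy_k}=\frac{[q_j,p_k]-q_i}{B_jA_k},\quad F_{y_ix_i}=\frac{[p_i,q_i]}{A_iB_i}.
\end{gathered}
\end{equation}
If $A$ is smooth on $P_\rho$, then $A-\sum\rho_ie_i^+$ and $F_{ty_i}$ are bounded near $S^3$. Hence
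\begin{equation}\label{eq:bc}
p_i=\rho_i+O(t^2),\qquad q_i=O(1)\qquad(t\to0).
\end{equation}

As in \cite{LO18}, equation \eqref{eq:inst} is equivalent to
\begin{equation}\label{eq:frame}
F_{ty_i}=F_{x_jx_k}-F_{y_jy_k},\qquad F_{tx_i}=F_{y_jx_k}+F_{x_jy_k},\qquad \sum_iF_{y_ix_i}=0 .
\end{equation}
In terms of $U=p_1+ip_2$, $V=q_1+iq_2$ and the Hermitian matrices $X=ip_3$, $Y=iq_3$, this reads
\begin{equation}\label{eq:UV}
\begin{aligned}
\dot U&=\tfrac1{A_3}(U-[X,U])+\tfrac{A_1}{B_1B_3}([Y,V]-U),\\
\dot V&=\tfrac1{A_3}([X,V]-V)+\tfrac{B_1}{A_1B_3}([Y,U]-V),\\
\dot X&=\tfrac{A_3}{A_1^2}\big(X-\tfrac12[U,U^*]\big)+\tfrac{A_3}{B_1^2}\big(\tfrac12[V,V^*]-X\big),\\
\dot Y&=\tfrac1{A_3}[X,Y]+\tfrac{B_3}{A_1B_1}([U,V^*]-2Y).
\end{aligned}
\end{equation}
The constraint in \eqref{eq:frame} is the skew-Hermitian part of the last line. Now substitute
\[
U=\lambda\Phi,\qquad V=\frac{\Psi}{\lambda wB_3},\qquad X=A_3^2\,\xi,\qquad Y=\frac{\zeta}{w^2}.
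\]
By \eqref{eq:metric} and \eqref{eq:logder} all linear terms cancel, leaving
\begin{equation}\label{eq:full}
\begin{aligned}
\Phi'&=-[\xi,\Phi]+\delta[\zeta,\Psi],&\qquad \xi'&=-\tfrac\gamma2[\Phi,\Phi^*]+\tfrac\delta2[\Psi,\Psi^*],\\
\Psi'&=[\xi,\Psi]+\gamma[\zeta,\Phi],&\zeta'&=[\xi,\zeta]+[\Phi,\Psi^*].
\end{aligned}
\end{equation}
For even connections, the equations and the boundary conditions \eqref{eq:bc} become
\begin{gather}
\Phi'=-[\xi,\Phi],\qquad \xi'=-\tfrac\gamma2[\Phi,\Phi^*],\label{eq:even}\\
\xi=\chi/s+O(1),\qquad\Phi=\phi_\rho/s+O(1)\qquad(s\to0).\label{eq:pole}
\end{gather}
These would be Nahm's equations if $\gamma$ were constant.

\begin{lemma}\label{lem:smooth}
\textup{(i)} Every invariant instanton on $P_1$ is even.

\textup{(ii)} A solution of \eqref{eq:even}, \eqref{eq:pole} on $(0,\infty)$ defines a smooth instanton on $P_\rho$. Its $C^k$-norms near $S^3$ are controlled by the constants in \eqref{eq:pole}.
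\end{lemma}
\begin{proof}
(i) Here $p_i=O(t^2)$, so \eqref{eq:frame} is a linear system for $q=(q_i)$ of the form $\dot q=(-4/t+O(t))q$. Its non-zero solutions are unbounded as $t\to0$.

(ii) We have $p_i-\rho_i=O(t^2)$, and the equations give $\dot p_i=O(t)$. So $A-\sum\rho_ie_i^+$ is a Lipschitz one-form vanishing on $S^3$. By Uhlenbeck's Coulomb gauge theorem and elliptic regularity, near each point of $S^3$ there is a $C^1$ gauge transformation $u$ such that $u(A)$ is smooth. Both $A$ and $u(A)$ restrict to smooth connections on $S^3$, so $u|_{S^3}$ is smooth. Along the rays of $\R^4$, the map $u$ intertwines the parallel transports of the smooth connections $\sum\rho_ie_i^+$ and $u(A)$. Hence $u$ is smooth, and so is $A$. Each of these steps comes with estimates depending only on the Lipschitz bound.
\end{proof}

\subsection{Properties of even solutions}
If $Z$ is an $N\times N$ matrix with eigenvalues $z_j$, then
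\begin{equation}\label{eq:normal}
0\le|Z|^2-\sum|z_j|^2\le C\,|[Z,Z^*]| .
\end{equation}
To see this standard inequality, make $Z$ upper triangular in a unitary basis and pair $[Z,Z^*]$ with $\mathrm{diag}(N,\dots,1)$.

\begin{lemma}\label{lem:decay}
Let $(\xi,\Phi)$ solve \eqref{eq:even} on $[1,\infty)$. Then $\Phi$ is bounded, $|\Phi_\nil|=O(e^{-s})$ and $|\xi'|=O(s^{-5})$. In particular the mass $\tau=\lim\xi$ exists. If $\Phi$ is nilpotent, then $e^s|\Phi|$ is non-increasing.
\end{lemma}
\begin{proof}
The conjugacy class of $\Phi$ is constant. Any fixed polynomial $Z$ in $\Phi$ satisfies $Z'=-[\xi,Z]$ and $[\Phi,Z]=0$. Differentiating twice gives
\begin{equation}\label{eq:bochner}
(|Z|^2)''=4|Z'|^2+\gamma|[\Phi^*,Z]|^2,\qquad (\log|Z|^2)''\ge\gamma\frac{|[\Phi^*,Z]|^2}{|Z|^2}\quad\text{if }Z\ne0 .
\end{equation}
Take $Z=\Phi$. By \eqref{eq:normal}, the function $f=|\Phi|^2-\sum|z_j|^2\geq0$ satisfies $f''\ge cf^2$. It would blow up in finite time if $f'$ were ever positive. So $\Phi$ is bounded.

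Next let $Z=\pi_z$ be the spectral projection of $\Phi$ for an eigenvalue $z$, which is bounded because $\Phi$ is. With respect to its image and the orthogonal complement,
\[
\pi_z=\begin{pmatrix}1&x\\0&0\end{pmatrix},\qquad
\Phi=\begin{pmatrix}\Phi_{11}&\Phi_{12}\\0&\Phi_{22}\end{pmatrix},\qquad \Phi_{12}=\Phi_{11}x-x\Phi_{22}.
\]
The linear map $x\mapsto\Phi_{11}x-x\Phi_{22}$ is bounded and has constant non-zero determinant. Thus $|x|\le C|\Phi_{12}|$. The lower left block of $[\Phi^*,\pi_z]$ is $\Phi_{12}^*$, so \eqref{eq:bochner} gives $(|x|^2)''\ge c\gamma|x|^2$. Since $x$ is bounded and $\gamma\to\infty$, the maximum principle shows that $x$ decays faster than every exponential.

The same is then true of $R=\sum_z\bar z(\pi_z^*-\pi_z)$. As $\Phi_\sem=\sum z\pi_z$, we have
\begin{equation}\label{eq:R}
[\Phi^*,\Phi_\nil]=[\Phi_\nil^*,\Phi_\nil]+[R,\Phi_\nil],\qquad [\Phi^*,\Phi_\sem]=[\Phi^*,R^*].
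\end{equation}
Suppose $\Phi_\nil\ne0$. By \eqref{eq:normal}--\eqref{eq:R}, $(\log|\Phi_\nil|^2)''\ge c\gamma|\Phi_\nil|^2-C\gamma|R|^2$. Put
\[
v=\log|\Phi_\nil|^2+2s+C\int_s^\infty(r-s)\gamma(r)|R(r)|^2\,dr .
\]
The last term is bounded, so \eqref{eq:gamma} gives $v''\ge cs^{-5}e^v$. If $v'$ were ever positive, then $v$ would grow at least linearly. It would then satisfy $v''\ge e^{v/2}$ for large $s$, and blow up. So $v$ is non-increasing, and $|\Phi_\nil|=O(e^{-s})$. The bound on $\xi'$ follows from \eqref{eq:R} and \eqref{eq:gamma}. If $\Phi$ is nilpotent then $R=0$, which gives the last assertion.
\end{proof}

\subsection{Parameterising even solutions}
We say that a solution of \eqref{eq:even}, \eqref{eq:pole} has \textit{data} $(\eta,\phi)\in i\g\times\mathcal S_\rho$ if there is a path $g:(0,\infty)\to G_\C$ such that
\begin{equation}\label{eq:g}
\begin{gathered}
g'=-\xi g,\qquad \Phi=g\phi g^{-1},\qquad \lim_{s\to0}g(s)s^\chi=1,\\
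\{g(s)e^{s\eta}:s\ge1\}\text{ is relatively compact in }G_\C .
\end{gathered}
\end{equation}

Following \cite{Don84}, we regard $h=g^*g$ as a path in the symmetric space $\mathcal H=\exp(i\g)$, which is a Hadamard manifold. We identify $i\g$ isometrically with $T_h\mathcal H$ by $u\mapsto g^*ug$. For fixed $\phi$, the function $\mathcal V(h)=|g\phi g^{-1}|^2$ is convex, because along a geodesic $g^*e^{ru}g$ it is a sum of real exponentials in $r$ with positive coefficients. Define
\[
\mu(h)=\gamma\,\mathrm{grad}\,\mathcal V-\nabla_sh' .
\]
For an arbitrary path $g$, with $\alpha=-g'g^{-1}$ and $\Phi=g\phi g^{-1}$, our identification gives
\begin{equation}\label{eq:mu}
\mu(h)=(\alpha+\alpha^*)'+[\alpha,\alpha^*]+\gamma[\Phi,\Phi^*]
=g\big(\gamma[\phi,h^{-1}\phi^*h]-(h^{-1}h')'\big)g^{-1}.
\end{equation}
Multiplying $g$ on the left by a path in $G$ does not change $h$, and can be used to make $\alpha$ Hermitian. Then $\mu(h)=0$ says that $(\xi,\Phi)=(\alpha,\Phi)$ solves \eqref{eq:even}.

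\begin{lemma}\label{lem:compare}
For two paths in $\mathcal H$, the function $d=\dist(h_1,h_2)$ satisfies $d''\ge-|\mu(h_1)|-|\mu(h_2)|$ wherever it is positive. In particular, suppose that $\mu(h_1)=0$ and $|\mu(h_2)|\le C_0(1+s)^{-5}$ on a compact interval in $(0,\infty)$, and that the paths agree at its ends. Then $d\le C_0\min(s,1)$ on this interval.
\end{lemma}
\begin{proof}
Let $v_1,v_2$ be the initial and final unit tangents of the geodesic from $h_1$ to $h_2$. Since the distance is convex on $\mathcal H\times\mathcal H$, we have $d''\ge\langle\nabla_sh_2',v_2\rangle-\langle\nabla_sh_1',v_1\rangle$. Convexity of $\mathcal V$ gives $d\mathcal V(v_2)\ge d\mathcal V(v_1)$, which proves the inequality. For the last statement, apply the maximum principle to $d-\frac{C_0}{12}(1-(1+s)^{-3})$.
\end{proof}

\begin{proposition}\label{prop:unique}
Every solution of \eqref{eq:even}, \eqref{eq:pole} on $(0,\infty)$ has unique data $(\eta,\phi)$. The data satisfy \eqref{eq:data} and determine the solution, and $\eta$ is conjugate to the mass under $G$.
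\end{proposition}
\begin{proof}
\textit{The element $\phi$.} Put $b=\xi-\chi/s$, and look for $g$ in the form $e^{\beta}s^{-\chi}$. The equation $g'=-\xi g$ becomes
\[
\beta'=-\frac{[\chi,\beta]}s+Q(s,\beta),\qquad Q=-\frac{\ad\beta}{e^{\ad\beta}-1}\,b .
\]
For small $s$ and $\beta$, the term $Q$ is bounded and uniformly Lipschitz in $\beta$. On the $c$-eigenspace of $\ad\chi$ we solve
\[
\beta_c(s)=\int_{s_c}^s(r/s)^cQ_c(r,\beta(r))\,dr,
\]
with $s_c=0$ if $c\ge0$, and $s_c=\epsilon$ if $c<0$. In both cases $(r/s)^c\le1$ on the range of integration. So for small $\epsilon$ this is a contraction on a small ball of bounded continuous functions on $(0,\epsilon]$. The fixed point tends to $0$ as $s\to0$, by dominated convergence. We extend $g$ to $(0,\infty)$ by the linear equation.

The element $\phi_1=g^{-1}\Phi g$ is constant. Since $s\Phi\to\phi_\rho$, we have $s^{1-\ad\chi}\phi_1\to\phi_\rho$, which means that $\phi_1\in\phi_\rho+\g_{<1}(\chi)$. The other solutions of $g'=-\xi g$ with $gs^\chi\to1$ are the paths $gn$ with $s^{-\chi}ns^\chi\to1$, that is, with $n\in\exp\g_{<0}(\chi)$. Now the map
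\begin{equation}\label{eq:slice}
\exp\g_{<0}(\chi)\times\mathcal S_\rho\to\phi_\rho+\g_{<1}(\chi),\qquad(n,\phi)\mapsto n\phi n^{-1},
\end{equation}
is a bijection with polynomial inverse, cf.\ \cite{Kro90}. Indeed, for $c<1$ the map $\ad\phi_\rho$ is injective on $\g_{c-1}(\chi)$, and its image is complementary to $\ker\ad\phi_\rho^*$ in $\g_c(\chi)$. So one can solve uniquely for $(\log n)_{c-1}$ and $\phi_c$, in order of decreasing $c$. Hence exactly one choice of $g$ has $\phi=g^{-1}\Phi g\in\mathcal S_\rho$.

\textit{The element $\eta$.} By Lemma \ref{lem:decay}, $h=g^*g$ has $|\nabla_sh'|=2|\xi'|=O(s^{-5})$. Apply Lemma \ref{lem:compare} with $\mathcal V=0$. It shows that on $[1,n]$ the path $h$ is at bounded distance, uniformly in $n$, from the geodesic with the same end values. Passing to a limit, $h$ is at bounded distance from a geodesic on $[1,\infty)$. It is therefore at bounded distance from a unique geodesic $e^{-2s\eta}$ through $1$. This is the last condition in \eqref{eq:g}.

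Write $g=c(s)e^{-s\eta}$, and choose $s_n\to\infty$ such that $c(s_n)\to c$. For each $r\in\R$ we have $g(s_n+r)g(s_n)^{-1}\to e^{-r\tau}$, so $c(s_n+r)\to e^{-r\tau}ce^{r\eta}$. This limit is a combination of real exponentials which is bounded on $\R$, so it is constant. Thus $\tau=c\eta c^{-1}$, and the polar decomposition of $c$ shows that $\tau$ and $\eta$ are conjugate under $G$. Moreover,
\begin{equation}\label{eq:size}
|\Phi|\asymp|e^{-s\ad\eta}\phi|,\qquad|\Phi_\nil|\asymp|e^{-s\ad\eta}\phi_\nil|\qquad(s\ge1),
\end{equation}
so Lemma \ref{lem:decay} gives \eqref{eq:data}.

\textit{The data determine the solution.} For two solutions with the same data, $\dist(h_1,h_2)$ is convex, bounded, and tends to $0$ as $s\to0$. So it vanishes, and $g_1=ug_2$ for a path $u$ in $G$. Since $\xi_1=u\xi_2u^{-1}-u'u^{-1}$ is Hermitian, $u$ is constant. Letting $s\to0$ gives $u=1$.
\end{proof}

\subsection{Existence of solutions}

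\begin{proposition}\label{prop:exist}
Every pair satisfying \eqref{eq:data} is the data of a solution of \eqref{eq:even}, \eqref{eq:pole}.
\end{proposition}
\begin{proof}
We first construct a smooth path $g_0$ such that $h_0=g_0^*g_0$ satisfies
\begin{equation}\label{eq:error}
|\mu(h_0)|\le C_0(1+s)^{-5}.
\end{equation}
Write $\alpha_0,\Phi_0$ for the corresponding fields, and $\gamma=1+2cs+O(s^2)$. For $s\le1$ take $g_0=(se^{cs})^{-\chi}$. Then $\alpha_0=(s^{-1}+c)\chi$ and $\Phi_0=s^{-1}e^{-cs}\phi_\rho+v(s)$, where $v(s)\in\ker\ad\phi_\rho^*$ is bounded. By \eqref{eq:mu},
\[
\mu(h_0)=2s^{-2}(\gamma e^{-2cs}-1)\chi+\gamma[v,v^*]=O(1).
\]

The element $\phi_\sem$ lies in the parabolic subalgebra $\g_{\ge0}(\eta)$. So some element $b$ of the corresponding parabolic subgroup conjugates it into $\mathfrak t_\C$, where $\mathfrak t\subset\g$ is a maximal abelian subalgebra containing $i\eta$. We take $b=1$ if $\phi$ is nilpotent. For $s\ge2$ put $g_0=e^{-s\eta}b$, so that $g_0e^{s\eta}$ converges in $G_\C$. Then $\alpha_0=\eta$, and $(\Phi_0)_\sem$ is a constant normal matrix. Also $(\Phi_0)_\nil=O(e^{-s})$, because $b$ preserves $\g_{\ge1}(\eta)$. Hence
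\[
\mu(h_0)=\gamma[(\Phi_0)_\nil,(\Phi_0)_\nil^*]=O(s^{-5}).
\]
Any smooth interpolation over $[1,2]$ now gives \eqref{eq:error}.

Minimise $\int(\frac12|h'|^2+\gamma\mathcal V(h))\,ds$ among paths on $[1/n,n]$ which agree with $h_0$ at the ends. This gives smooth paths $h_n$ with $\mu(h_n)=0$, and $\dist(h_n,h_0)\le C_0\min(s,1)$ by Lemma \ref{lem:compare}. On a fixed compact interval, $h_n$ and $\nabla_sh_n'$ are therefore bounded. So is $\int|h_n'|^2$, by comparing $h_n$ with the geodesic joining its end values there. Hence a subsequence converges smoothly on compact sets to a path $h$ with $\mu(h)=0$ and
\begin{equation}\label{eq:close}
\dist(h,h_0)\le C_0\min(s,1).
\end{equation}

It remains to control the derivative as $s\to0$. Write $h=g_0^*Hg_0$, so that $H=1+O(s)$, and put
\[
J=g_0(h^{-1}h'-h_0^{-1}h_0')g_0^{-1}=H^{-1}(H'-[\alpha_0^*,H]).
\]
By \eqref{eq:mu},
\[
J'+[\alpha_0,J]=\mu(h_0)+\gamma\big[\Phi_0,H^{-1}[\Phi_0^*,H]\big].
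\]
Thus $|J'|\le C(1+|J|)/s$ and $H'=HJ+O(1)$. Suppose that $s_0$ is small and $|J(s_0)|\ge1$. For some $\epsilon>0$ depending only on $C$, we have $|HJ-J(s_0)|\le\frac12|J(s_0)|$ on $[s_0,(1+\epsilon)s_0]$. So $H$ changes by at least $\epsilon s_0(\frac12|J(s_0)|-O(1))$ over this interval. As $H=1+O(s)$, it follows that $J$ and $H'$ are bounded near $s=0$.

Consequently the path $H^{1/2}g_0$ has $\alpha=\chi/s+O(1)$ and $\Phi=\phi_\rho/s+O(1)$. The skew-Hermitian part of $\alpha$ is bounded, so it can be removed by a path $u=1+O(s)$ in $G$. Then $g=uH^{1/2}g_0$ defines a solution of \eqref{eq:even}, \eqref{eq:pole}. It satisfies \eqref{eq:g}, by \eqref{eq:close}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Lemma \ref{lem:smooth} and Propositions \ref{prop:unique} and \ref{prop:exist} give the bijection, and \eqref{eq:g} shows that it is equivariant.

If $\phi_\sem=0$, then $X$ is bounded and $U=O(t^{-3/2})$, by Lemma \ref{lem:decay} and \eqref{eq:gamma}. So $|F_A|=O(t^{-2})$, by \eqref{eq:curv} and \eqref{eq:frame}. If $\phi_\sem\ne0$, then $|\Phi|$ is bounded below, and $|F_A|\ge|U|/(B_1B_3)$ grows exponentially.

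Now restrict to the closed set of pairs with $\phi\in\g_{\ge1}(\eta)$. Here $g_0$ can be chosen to depend continuously on the data, and the constants in the preceding proof are uniform on bounded sets of data. By Lemma \ref{lem:smooth}(ii) and the ODE, the corresponding instantons are precompact in $C^\infty_{\mathrm{loc}}$. Moreover $gg_0^{-1}$ stays in a fixed compact set and is uniformly $1+O(s)$, so the conditions \eqref{eq:g} pass to limits. By uniqueness, the instanton depends continuously on its data.

Conversely, consider a convergent sequence of these instantons. The constants in \eqref{eq:pole} are uniform, so the construction in Proposition \ref{prop:unique} bounds $\phi_1$, and then \eqref{eq:slice} bounds $\phi$. Also $|\eta|=|\tau|\le|\xi(1)|+C|\Phi(1)|^2$, by the last part of Lemma \ref{lem:decay}. So the map from data to instantons is proper, and hence a homeomorphism onto its image.
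\end{proof}

\begin{remark}
Suppose $\phi\in\g_{\ge1}(\eta)$. By \eqref{eq:size}, the instanton approaches the abelian solution $-i\tau K^\flat$ exponentially if $\phi\in\g_{>1}(\eta)$, and at the exact rate $t^{-5/2}$ otherwise.
\end{remark}

\begin{remark}
On $P_1$, the flow of $K$ multiplies $\phi$ by a phase. Take $G=\SU(3)$, with $\eta$ diagonal and its entries decreasing in steps of at least $1$. Then $\phi$ can be any strictly upper triangular matrix. The product $\phi_{12}\phi_{23}\bar\phi_{13}$ is fixed by the centraliser of $\eta$ and rotated by $K$. So when it is non-zero, the instanton is not circle-invariant, even up to gauge.
\end{remark}

\subsection{Curvature decay}
We return to the full system \eqref{eq:UV}. Write $F=F_A$ and $\E(t)=\int_0^t\nu|F|^2$. Up to a constant factor, this is the energy within distance $t$ of $S^3$.

\begin{proposition}\label{prop:gap}
For an invariant instanton, either $\E(t)\ge e^{\epsilon t}$ for some $\epsilon>0$ and all large $t$, or $|F|=O(t^{-2})$. In the second case $U,V,Y$ are bounded, and $X=\tau+O(t^{-1})$ for some $\tau\in i\g$.
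\end{proposition}
\begin{proof}
Throughout, $t\ge1$. For any Hermitian $X$ and any matrix $Z$ we have
\[
|Z|\le C\big(|Z-[X,Z]|+|[Z,Z^*]|^{1/2}\big),
\]
with $C$ independent of $X$. Indeed, write $Z=Z_++Z_-$, where $Z_+$ is the component in the positive eigenspaces of $\ad X$. Then $|Z_-|\le|Z-[X,Z]|$. As $Z_+$ is nilpotent, \eqref{eq:normal} gives $|Z_+|^2\le C(|[Z,Z^*]|+|Z_+||Z_-|+|Z_-|^2)$, and the inequality follows. For $Z=U$ or $V$, the formulae \eqref{eq:curv} give $|Z-[X,Z]|\le Ct|F|$ and $|[Z,Z^*]-2X|\le Ct^2|F|$. Hence
\begin{equation}\label{eq:UVbound}
|U|+|V|\le C\big(t|F|+t|F|^{1/2}+|X|^{1/2}\big).
\end{equation}

Let $\mathrm{cs}(A)=\langle A\wedge dA\rangle+\frac13\langle A\wedge[A\wedge A]\rangle$. On a principal orbit, $\mathrm{cs}(A)\wedge\mathrm{Re}\,\Omega=-W\omega^3/6$, where
\[
W=\frac{\sum|p_i|^2-2\langle p_1,[p_2,p_3]\rangle}{A_1A_2A_3}
+\sum_{(ijk)}\frac{2\langle p_i,[q_j,q_k]\rangle-|p_i|^2-|q_j|^2-|q_k|^2}{A_iB_jB_k}.
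\]
An instanton satisfies $\langle F\wedge F\rangle\wedge\varphi=-|F|^2\mathrm{vol}$, and $\varphi$ is closed. So $\E-\nu W$ is constant, by Stokes' theorem. Using the first two lines of \eqref{eq:UV}, we can rewrite $W$ as
\[
W=\frac{\langle U,\dot U\rangle}{A_1^2}+\frac{\langle V,\dot V\rangle}{B_1^2}
+\frac{A_1^{-2}-B_1^{-2}}{A_3}|X|^2-\frac{2|Y|^2}{A_1B_1B_3}.
\]
We have $|\dot U|+|\dot V|\le Ct|F|$. So \eqref{eq:UVbound} and Young's inequality give $W\le C(|F|^2+|F|^{3/2}+t^{-3}(1+|X|^2))$. Since $\nu\asymp t^5$, we obtain
\begin{equation}\label{eq:iso}
\E\le C_1\big(\dot\E+t^{5/4}\dot\E^{3/4}+t^2(1+|X|^2)\big).
\end{equation}

Put $\Theta=\E/t^2$, and $\bar\Theta(t)=\max_{[T,t]}\Theta$ for $t\ge T$. As $|\dot X|^2\le Ct^{-5}\dot\E$, the Cauchy--Schwarz inequality and an integration by parts give
\begin{equation}\label{eq:X}
|X(t)-X(T)|^2\le C\int_T^tr^{-2}dr\int_T^tr^{-3}\dot\E\,dr\le 4CT^{-2}\bar\Theta(t).
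\end{equation}
For $T$ large we therefore have $C_1(1+|X|^2)\le C_2+\frac14\bar\Theta$, with $C_2$ depending on $T$. At any time $t\geq T$ at which $\Theta=\bar\Theta\ge4C_2$, the last term of \eqref{eq:iso} can be absorbed. This gives
\[
\dot\E/\E\ge c\min(1,y),\qquad y:=\Theta^{1/3}/t,
\]
with $c$ depending only on $C_1$. We may assume $T\ge10/c$. If also $\Theta^{1/3}\ge10/c$, then
\[
3\dot y/y=\dot\E/\E-5/t\ge\tfrac c2\min(1,y),
\]
and in particular $\dot\Theta>0$. If $\Theta$ is unbounded, these conditions hold at some time. They then persist, because $\Theta$ keeps increasing. In that case $y$, and hence $\E$, grows exponentially.

Suppose instead that $\Theta$ is bounded. Then \eqref{eq:X} shows that $X=\tau+O(t^{-1})$. Also $\int_t^{2t}|F|^2=O(t^{-3})$, so $|F|=O(t^{-2})$ at some point of each interval $[t,2t]$. At these points $U$ and $V$ are bounded by \eqref{eq:UVbound}, and then so is $Y$, by the formula for $F_{y_1x_2}$. The variation of $U,V,Y$ over $[t,2t]$ is at most $Ct\int_t^{2t}|F|=O(1)$. So they are bounded, and \eqref{eq:UV} gives
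\begin{equation}\label{eq:lin}
\dot U=LU+O(t^{-1})(|U|+|V|),\qquad\dot V=-LV+O(t^{-1})(|U|+|V|),\qquad L=1-\ad\tau .
\end{equation}
A bounded solution of $\dot f=cf+O(t^{-1})$, with $c$ real and non-zero, is $O(t^{-1})$. Hence $LU$ and $LV$ are $O(t^{-1})$, and so are $U-[X,U]$ and $V-[X,V]$. The constraint gives $[X,Y]=O(t^{-1})$. Now \eqref{eq:curv} and \eqref{eq:frame} show that $|F|=O(t^{-2})$.
\end{proof}

\subsection{Vanishing of the odd part}

\begin{proposition}\label{prop:odd}
If an invariant instanton on $P_\rho$ is not even, then $|U||V|\ge ct^{-3}$ for some $c>0$ and all large $t$.
\end{proposition}
\begin{proof}
Put $Z=[\Phi,\Psi^*]=\zeta'-[\xi,\zeta]$. By \eqref{eq:full} and the Jacobi identity,
\[
Z'=-[\xi,Z]+\gamma[\Phi,[\Phi^*,\zeta]]+\delta[\Psi^*,[\Psi,\zeta]].
\]
Since $\frac12(|\zeta|^2)'=\langle Z,\zeta\rangle$, we obtain
\[
\tfrac12(|\zeta|^2)''=|Z|^2+\gamma|[\Phi^*,\zeta]|^2+\delta|[\Psi,\zeta]|^2 .
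\]
The Hermitian part of $Z$ is $\zeta'$, so $|Z|\ge|\zeta'|$. It follows that $|\zeta|$ is a convex function of $s$. It tends to $0$ as $s\to0$, because $Y$ is bounded there. So if $\zeta\not\equiv0$, then $|Z|\ge|\zeta|'\ge c>0$ for large $s$. As $[U,V^*]=Z/(wB_3)$ and $wB_3\asymp t^3$, this gives the lower bound.

It remains to show that $\zeta\equiv0$ implies $V\equiv0$. In this case $[U^*,V]=0$, and $V$ satisfies a homogeneous linear equation. Suppose that $V$ is nowhere zero. Every limit point of $V/|V|$ as $t\to0$ lies in $\ker\ad\phi_\rho^*\subset\g_{\le0}(\chi)$. Hence
\[
\frac d{dt}\log|V|=\frac1{A_3}\Big(\frac{\langle[X,V],V\rangle}{|V|^2}-1\Big)-\frac{B_1}{A_1B_3}\le\frac{-4+o(1)}t .
\]
So $V$ is unbounded as $t\to0$, contradicting \eqref{eq:bc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The dichotomy is Proposition \ref{prop:gap}. In the second case, suppose that $L=1-\ad\tau$ is invertible. Split $(U,V)=Z_++Z_-$ according to the positive and negative eigenspaces of $(L,-L)$. By \eqref{eq:lin}, for large $t$,
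\[
\frac d{dt}\big(|Z_+|^2-|Z_-|^2\big)\ge c\big(|Z_+|^2+|Z_-|^2\big).
\]
As $(U,V)$ is bounded, this forces $|Z_+|\le|Z_-|$ for large $t$. Then \eqref{eq:lin} gives $\frac d{dt}|Z_-|^2\le-c|Z_-|^2$. So $U$ and $V$ decay exponentially, and $A$ is even by Proposition \ref{prop:odd}.
\end{proof}

\begin{remark}\label{rem:sharp}
For every $\rho\ne1$, the flat connection $p_i=q_i=\rho_i$ on $P_\rho$ is not even. Suppose that a root $\alpha$ has $\alpha(\tau)=1$, and let $\rho$ be the corresponding root homomorphism. Then $\tau-\chi$ commutes with $\rho$, and adding $-i(\tau-\chi)K^\flat$ to the flat connection gives a non-even instanton of mass $\tau$. On the other hand, for any mass, Proposition \ref{prop:odd} shows that an invariant instanton with $|A+i\tau K^\flat|=o(t^{-5/2})$ is even.
\end{remark}

\section{Perturbations without symmetry}\label{sec:noninv}

From now on $G=\SU(2)$, the bundle is trivial, and $A^\kappa=A^{\kappa,0}=\kappa E_3K^\flat$. The bundle $S=\Lambda^1\oplus\Lambda^0$ is the spinor bundle of $M$, and we write $c$ for Clifford multiplication. The Dirac operator twisted by $A$ is
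\[
D_A(a,f)=\big({*}(d_Aa\wedge*\varphi)+d_Af,\ d_A^*a\big).
\]
Split $\su(2)$ into the diagonal part $\R E_3$ and the off-diagonal part, which we identify with $\C$ by $E_1\mapsto1$, $E_2\mapsto i$. On these two parts $D_{A^\kappa}$ is, respectively, the untwisted operator $D_0$ and
\[
D_\kappa=D_0+i\kappa\,c(K^\flat),\qquad\text{with}\qquad D_\kappa^2=\nabla^*\nabla+i\kappa\,c(dK^\flat).
\]
Here $\nabla$ is the connection twisted by $A^\kappa$. Norms without a subscript are $L^2$-norms.

We say that a complex tensor $u$ has \textit{weight} $n\in\frac12\Z$ if $\mathcal L_Ku=-inu$. For example, $\theta^\pm=e_1^\pm+ie_2^\pm$ have weight $1$. An off-diagonal tensor of weight $n$ satisfies
\begin{equation}\label{eq:coercive}
|\nabla_Ku-i(\kappa A_3^2-n)u|\le C(1+t)^{-2}|u|,
\end{equation}
with $C$ independent of $n$. If $\kappa\neq n$, the formula for $D_\kappa^2$ then gives
\[
\|u\|_{H^1}\le C\big(\|D_\kappa u\|+\|u\|_{L^2(t\le T)}\big)
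\]
for some $T$. So the self-adjoint operator $D_\kappa$ is Fredholm on $L^2$-sections of weight $n$ when $\kappa\ne n$. Different weights are orthogonal, so it is Fredholm on all of $L^2$ when $2\kappa\notin\Z$.

\subsection{The moduli space}
In this subsection $2\kappa\notin\Z$. Let $v$ be a function with $dv\in L^2$. As $M$ is Ricci-flat, the Poincar\'e inequality holds on every ball $B_r(x)$ with constant $Cr$ \cite{Bus82}. Compare the averages of $v$ on successive balls $B_{2^ir}(x)$, whose volumes are comparable to $(2^ir)^6$. The averages converge to a constant $v_\infty$, independent of $x$ and $r$, and
\begin{equation}\label{eq:poincare}
\|v-v_\infty\|_{L^2(B_r(x))}\le Cr\sum_{i\ge0}4^{-i}\|dv\|_{L^2(B_{2^ir}(x))}\qquad(r\ge1).
\end{equation}
Cover $M$ by unit balls with bounded overlap, and use $H^4\subset C^0$ on each. This gives
\begin{equation}\label{eq:product}
\|(v-v_\infty)a\|\le C\|a\|_{H^4}\|dv\|.
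\end{equation}

If a gauge transformation $g$ relates two connections in $A^\kappa+H^5$, then $\nabla g\in H^5$. Its off-diagonal part is in $L^2$, by \eqref{eq:coercive}. Applying \eqref{eq:poincare} to the diagonal part, we see that $g$ tends to a diagonal matrix $g_\infty\in\U(1)$ at infinity.

Let $\mathcal Y$ be the Banach space of $\su(2)$-valued tensors in $H^4$ whose diagonal part $u$ also satisfies $|\langle u,v\rangle_{L^2}|\le C\|\nabla v\|$ for all compactly supported diagonal $v$. The best constant $C$ is added to the norm. By \eqref{eq:product} and Kato's inequality, pointwise products are bounded as maps $H^4\times H^4\to\mathcal Y$. By approximation and Rellich's lemma, multiplication by a fixed element of $H^4$ is compact from $H^5$ to $\mathcal Y$.

\begin{lemma}\label{lem:fredholm}
Let $A\in A^\kappa+H^5$ be a smooth instanton.

\textup{(i)} The operator $D_A:H^5\to\mathcal Y$ is Fredholm. Its image is the $L^2$-orthogonal complement in $\mathcal Y$ of its kernel.

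\textup{(ii)} A neighbourhood of $A$ in $\mathcal M_\kappa$ is identified with a neighbourhood of $0$ in the zero set of the smooth map
\[
\mathcal F:H^5\to\mathcal Y,\qquad\mathcal F(a,f)=\big({*}(F_{A+a}\wedge*\varphi)+d_{A+a}f,\ d_A^*a\big),
\]
whose derivative at $0$ is $D_A$.
\end{lemma}
\begin{proof}
(i) On the diagonal part $\|D_0v\|=\|\nabla v\|$, so $D_0:H^5\to\mathcal Y$ is bounded and injective. For diagonal $u\in\mathcal Y$, the functional $D_0v\mapsto\langle u,v\rangle_{L^2}$ is $L^2$-bounded. So $D_0b=u$ has a solution $b\in L^2$, which lies in $H^5$ by elliptic estimates. Thus $D_0$ is an isomorphism, and $D_{A^\kappa}$ is Fredholm of index zero. The same holds for its compact perturbation $D_A$. The image of $D_A$ is orthogonal to the kernel by symmetry, and equality follows by comparing codimensions.

(ii) Let $\mathcal Z$ be the space of $\su(2)$-valued functions $\beta$ with $\nabla\beta\in H^5$ which tend to $0$ at infinity. By \eqref{eq:poincare}, these are bounded and act on $H^5$ by multiplication. The map $d_A^*d_A:\mathcal Z\to\mathcal Y$ is injective, by the maximum principle. It is surjective for $A=A^\kappa$, by the Lax--Milgram lemma and elliptic estimates. In general it is a compact perturbation of this case, so it is an isomorphism. By the implicit function theorem, any connection close to $A$ is taken by some $e^\beta$ to a connection $A+a$ with $a$ small and $d_A^*a=0$.

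Suppose that two such connections are related by $g$ with $g_\infty=1$, so that $d_Ag=ga_1-a_2g$. Then $|d_A^*d_Ag|\le C(|a_1|+|a_2|)|d_Ag|$. Pair this with $g-1$, cut off between radii $R$ and $2R$. The cut-off error tends to zero, since $\|g-1\|_{L^2(B_{2R})}=O(R)$ by \eqref{eq:poincare}, and $d_Ag\in L^2$. Applying \eqref{eq:product} to $|g-1|$, we obtain
\[
\|d_Ag\|^2\le C(\|a_1\|_{H^4}+\|a_2\|_{H^4})\|d_Ag\|^2 .
\]
So $g=1$ when the $a_i$ are small.

Finally, at a zero of $\mathcal F$ the Bianchi identity gives $d_{A+a}^*d_{A+a}f=0$. Then $f$ is parallel and square-integrable, so $f=0$.
\end{proof}

\subsection{Infinitesimal deformations of abelian solutions}
Let $\bV_j$ be the irreducible representation of $\SU(2)$ of dimension $j$, and let $v_j\ne0$ satisfy $E_3v_j=-\frac i2(j-1)v_j$. For $l\in(\bV_j\otimes\bV_j)^*$, define a function on $\SU(2)^2$ by
\[
\Pi_l(h_1,h_2)=l(h_1v_j\otimes h_2v_j).
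\]
Let $\lambda_j(t)$ be a positive solution of
\begin{equation}\label{eq:lambdaj}
\frac{\dot\lambda_j}{\lambda_j}=\frac{j-\kappa A_3^2}{A_3}-\frac{A_1}{B_1B_3}.
\end{equation}

\begin{proposition}\label{prop:kernel}
For all $\kappa>0$ outside a countable set, the $L^2$-kernel of $D_\kappa$ is spanned by the one-forms $\lambda_j\Pi_l\,\theta^+$ with $1\le j<\kappa$. Hence it is isomorphic to $\bigoplus_{1\le j<\kappa}(\bV_j\otimes\bV_j)^*$.
\end{proposition}
\begin{proof}
\textit{These forms lie in the kernel.} The function $\Pi_l$ has weight $j-1$, which is maximal among matrix coefficients of $\bV_j\otimes\bV_j$. Also $E_3^-\Pi_l=0$. Therefore
\[
d\Pi_l=-i(j-1)\Pi_l\,e_3^+\quad\text{modulo }\theta^+,\theta^- .
\]
We have $c(\theta^\pm)\theta^+=0$, because $S\otimes\C$ has no invariant section of weight $2$. So the effect of the factor $\Pi_l$ on the equation is to replace $\kappa A_3^2$ by $\kappa A_3^2-j+1$. By the first line of \eqref{eq:UV}, the equation $D_\kappa(\lambda_j\Pi_l\theta^+)=0$ is then exactly \eqref{eq:lambdaj}. Near $t=0$ we have $\lambda_j\asymp t^{2j}$, so the solution is bounded and extends across $S^3$. At infinity it decays exponentially if $j<\kappa$.

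\textit{Separation of variables.} Use the coframe to trivialise $S$ away from $S^3$, and multiply sections by $\nu^{1/2}$. By the Peter--Weyl theorem, the space of $L^2$-sections is the orthogonal sum of the spaces
\[
(\bV_j\otimes\bV_k)^*\otimes L^2\big((0,\infty),\mathcal W_{jkn}\big),
\]
where $\mathcal W_{jkn}$ is the part of $\bV_j\otimes\bV_k\otimes\C^8$ of weight $n$. The operator $D_\kappa$ acts on the second factor. Let $d_{jkn}(\kappa)$ be the dimension of its kernel there.

On each of the intervals $\kappa<n$ and $\kappa>n$ we have an analytic family of Fredholm operators. So $d_{jkn}$ equals its minimum over the interval, except on a discrete set. If $n>0$, the minimum over $\kappa<n$ is zero, since $D_0$ is injective. It therefore suffices to prove that, for fixed $j,k,n$ and large $\kappa$,
\begin{equation}\label{eq:claim}
d_{jkn}(\kappa)\le1\ \text{ if }j=k=n,\qquad d_{jkn}(\kappa)=0\ \text{ otherwise}.
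\end{equation}

\textit{The limit $\kappa\to\infty$.} The Levi-Civita coefficients of the coframe are linear combinations of
\[
\dot A_a/A_a,\qquad\dot B_a/B_a,\qquad A_a/(A_bA_c),\qquad A_a/(B_bB_c),\qquad B_a/(A_bB_c),
\]
where $\{a,b,c\}=\{1,2,3\}$. These are odd in $t$, have at most a simple pole, and are bounded at infinity. So, in the variable $r=\kappa^{1/2}t$ and uniformly for $r>0$, on $\mathcal W_{jkn}$ we have
\begin{equation}\label{eq:expand}
\kappa^{-1/2}D_\kappa=\mathcal D+\kappa^{-1/2}B_1(0)^{-1}\mathcal C+\kappa^{-1}O(r+r^3),\qquad\mathcal C=\sum_ac(x_a)E_a^- .
\end{equation}
Here $\mathcal D$ is the Dirac operator of the Euclidean fibre $\R^4$, twisted by $d+\frac i4r^2e_3^+$, which has constant curvature.

Let $u\in\ker D_\kappa$ have weight $n$, and let $\nabla^0$ be the Levi-Civita connection. The Weitzenb\"ock formula gives $\|\nabla u\|^2\le C\kappa\|u\|^2$. Expand $\nabla=\nabla^0+i\kappa K^\flat$, and use $|\nabla^0_Ku|\le(|n|+C)|u|$. We find
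\[
\kappa^{-1}\|\nabla^0u\|^2+\kappa\|A_3u\|^2\le C_n\|u\|^2 .
\]
Since $A_3\ge c\min(t,1)$, unit vectors in the kernel are, after rescaling, bounded in $H^1_{\mathrm{loc}}(\R^4)$ and have uniformly small tails in $L^2$. So along any sequence $\kappa\to\infty$ they subconverge strongly in $L^2$, to some $u_\infty\in\ker\mathcal D$.

As we recall below, the elements of $\ker\mathcal D$ of weight $n$ are smooth with Gaussian decay, and $\mathcal C$ preserves this kernel. Pair \eqref{eq:expand}, applied to $u$, with an element of $\ker\mathcal D$. The leading term vanishes by symmetry of $\mathcal D$. Multiplying by $\kappa^{1/2}$ and passing to the limit gives $\mathcal Cu_\infty=0$. Orthonormal systems have orthonormal limits, so for large $\kappa$,
\[
d_{jkn}(\kappa)\le\dim(\ker\mathcal D\cap\ker\mathcal C).
\]

\textit{The limiting kernel.} The flow of $K$ is scalar multiplication for a complex structure on $\R^4$, which the isotropy group $\Delta\SU(2)$ preserves. Choose its sign so that the coordinates $z_1,z_2$ have weight $\frac12$. The $L^2$-kernel of $\mathcal D$ on a fibre is the usual lowest Landau level: holomorphic functions, multiplied by $e^{-r^2/4}$ and by a constant $\SU(2)$-invariant spinor of $\R^4$, tensored with the spinors of $TS^3$. In terms of $S$, these are the holomorphic one-forms multiplied by $e^{-r^2/4}$. The sign is confirmed by the solution $r^2e^{-r^2/4}\theta^+$ coming from \eqref{eq:lambdaj}.

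The elements of weight $n$ are those whose coefficients are homogeneous polynomials of degree $2n-1$. So there are none for $n\le0$. For $n>0$ they form the spinor bundle of $S^3=\SU(2)^2/\Delta\SU(2)$, twisted by the homogeneous bundle with fibre $\bV_{2n}$. The fields $E_a^-$ are horizontal for the canonical connection. Hence $\mathcal C$ acts on this bundle, up to sign, as the twisted Dirac operator of the unit sphere.

By Parthasarathy's formula \cite{Par72}, the square of this operator is the Casimir operator of $\SU(2)^2$, minus that of the twisting representation, plus one eighth of the scalar curvature. On the component of type $(j,k)$ this gives
\[
\mathcal C^2=\frac{j^2+k^2-2}2-\Big(n^2-\frac14\Big)+\frac34=\frac{j^2+k^2}2-n^2 .
\]
The multiplicity of that component is $\dim\mathrm{Hom}_{\SU(2)}(\bV_j\otimes\bV_k,\bV_2\otimes\bV_{2n})$. By the Clebsch--Gordan rule it vanishes unless $2n\le j+k$. In this range $\mathcal C^2=0$ only when $j=k=n$, and then the multiplicity is one. This proves \eqref{eq:claim}.
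\end{proof}

\subsection{Perturbing invariant solutions}

\begin{lemma}\label{lem:analytic}
For $\kappa>1$, the map $\R\to H^5$, $z\mapsto A^{\kappa,z}-A^\kappa$, is well defined and real analytic.
\end{lemma}
\begin{proof}
The data of $A^{\kappa,z}$ are preserved by diagonal conjugation combined with the opposite phase rotation of $\phi$. By uniqueness, so is the solution. Therefore
\[
\Phi=ze^{-\kappa s+v}(E_1+iE_2),\qquad\xi=(\kappa-v')\,iE_3
\]
for a real function $v$. By \eqref{eq:even}, \eqref{eq:g} and Theorem \ref{thm:A}, $v$ is the unique bounded solution of $v''=z^2\gamma e^{-2\kappa s+2v}$ with $v(0)=0$. Equivalently,
\[
v(s)+z^2\int_0^\infty\min(s,r)\,\gamma(r)e^{-2\kappa r+2v(r)}\,dr=0 .
\]
Since $\gamma e^{-2\kappa s}$ decays exponentially, this is an analytic equation in the space of bounded continuous functions. Its linearisation in $v$ is a compact perturbation of the identity, and is injective by the maximum principle. So $v$ depends analytically on $z$. By the equation, so do its derivatives, in norms with a small exponential weight. Finally,
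\[
A^{\kappa,z}-A^\kappa=ze^{v}e^{-\kappa s}\lambda\,(E_1e_1^++E_2e_2^+)-v'E_3K^\flat .
\]
The function $s$ and the forms $\lambda e_i^+$ are smooth on $M$, and $e^{-\kappa s}\lambda$ decays exponentially with all its derivatives. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Take $\kappa\notin\frac12\Z$ as in Proposition \ref{prop:kernel}, and let $A=A^{\kappa,z}$. Constant diagonal gauge transformations rotate $z$, so we may assume that $z$ is real. The map $\mathcal F$ of Lemma \ref{lem:fredholm} is $\SU(2)^2$-equivariant. For $\kappa>1$, the operators $D_A$ form an analytic Fredholm family in $z$, by Lemma \ref{lem:analytic}.

(i) If $\kappa<2$, Proposition \ref{prop:kernel} shows that at $z=0$ the operator $D_A$ is injective on the complement of the invariant sections. By analyticity, this remains true for $z$ outside a discrete set. For such $z$, the group $\SU(2)^2$ acts trivially on $\ker D_A$. A small zero of $\mathcal F$ is determined by its orthogonal projection to $\ker D_A$, so every small zero is invariant. It is then an invariant instanton on $P_1$ with bounded curvature, and with mass conjugate to $\kappa\,iE_3$. By Theorem \ref{thm:A}, it is gauge equivalent to some $A^{\kappa,z'}$. Rotating $z'$, we can arrange that the gauge transformation tends to $1$.

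(ii) Define $\hat\sigma(a,f)=(\sigma^*a,-\sigma^*f)$. The involution $\sigma$ preserves $A$ and $*\varphi$, and reverses orientation. Hence $\mathcal F\circ\hat\sigma=-\hat\sigma\circ\mathcal F$. It also normalises the circle
\[
T=\{(\exp\vartheta E_3,\exp(-\vartheta E_3)):\vartheta\in\R\}\subset\SU(2)^2 .
\]
So $\mathcal F$ restricts to a map $\mathcal F^+$ from $T$-invariant sections with $\hat\sigma=1$ to $T$-invariant sections with $\hat\sigma=-1$.

The $T$-invariant part of $(\bV_j\otimes\bV_j)^*$ is spanned by the tensor squares of weight vectors. It has dimension $j$ and consists of symmetric tensors, for which $\sigma^*\Pi_l=\Pi_l$. Also $\sigma^*\theta^+=\theta^+$. So by Proposition \ref{prop:kernel}, at $z=0$ the whole $T$-invariant kernel of $D_A$ has $\hat\sigma=1$, and its real dimension is
\[
2(1+\dots+m)=m(m+1).
\]
By Lemma \ref{lem:fredholm}(i), the derivative of $\mathcal F^+$ at the origin is therefore surjective when $z=0$, with index $m(m+1)$. By analyticity, it is surjective with the same index for $z$ outside a discrete set. The implicit function theorem and Lemma \ref{lem:fredholm}(ii) now give a smooth family of dimension $m(m+1)$ in $\mathcal M_\kappa$. The same argument for $\SU(2)^2$-invariant sections, where only $j=1$ contributes, shows that the invariant zeros form a subfamily of dimension two.

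Suppose that a member $A+a$ is gauge equivalent to an invariant instanton, for some lift of the action to the bundle. Then for each $h\in\SU(2)^2$ there is a gauge transformation $g_h$ taking $A+a$ to $A+h^*a$. Its limit at infinity is well defined modulo the subgroup of $\U(1)$ formed by the limits of automorphisms of $A+a$. We obtain a homomorphism from the perfect group $\SU(2)^2$ to an abelian group, which must be trivial. So $g_h$ can be chosen to tend to $1$, and Lemma \ref{lem:fredholm}(ii) gives $h^*a=a$. Thus $A+a$ lies in the two-dimensional subfamily.

Finally, the parameters covered by (ii) are dense in $\{\kappa\ge2,\ z\in\C\}$, and $A^{\kappa,z}$ depends continuously on $(\kappa,z)$ by Theorem \ref{thm:A}. The members of our families have bounded curvature, since $H^5\subset C^1$. For zeros of $\mathcal F$, convergence in $H^5$ implies convergence in $C^\infty_{\mathrm{loc}}$ by elliptic regularity. This proves the last assertion.
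\end{proof}

\end{document}
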